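\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathcal{Q}^{>2}}
\newcommand{\GS}{\mathcal{G}_{\Gamma}}
\newcommand{\J}{\mathcal{J}_{\Omega}}
\DeclareMathOperator{\Hom}{Hom}

\title{An elementary proof of the invariance of the homology inclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The homology inclusion is an invariant of ordered oriented complex line arrangements, due to A.~Rodau, with values in a combinatorial group called the graph stabiliser. We give a short proof of its topological invariance which needs neither Waldhausen's theory of graph manifolds nor the structure of mapping class groups. Embeddings of the incidence graph in the boundary manifold are replaced with continuous maps subject to one relation at each vertex. A homeomorphism transports this relation, and a commutator computation controls the effect on homology. The same computation yields the presentation of the graph stabiliser. No arrangement has to be excluded.
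\end{abstract}

\maketitle

\section{Introduction}

Two plane algebraic curves with the same combinatorics may be embedded differently in $\CP$, in which case they are called a \emph{Zariski pair}. G.~Rybnikov~\cite{Ryb} showed that this already happens for unions of lines. One way to detect such pairs starts from the \emph{boundary manifold} $B_\A$ of an arrangement $\A$, the boundary of a regular neighbourhood. It is assembled from circle bundles along the incidence graph $\Gamma$, as described by T.~Jiang and S.~S.-T.~Yau~\cite{JY} and by E.~R.~Westlund~\cite{Wes}. The manifold depends only on the combinatorics, but its position in the complement of $\A$ does not.

Several invariants record this position on first homology: the $\mathcal{I}$-invariant of E.~Artal, V.~Florens and B.~Guerville-Ballé~\cite{AFG}, the loop-linking number of W.~Cadegan-Schlieper~\cite{Cad}, studied further in~\cite{Gue}, and the \emph{homology inclusion} of A.~Rodau~\cite{Rod}, which extends both. For the last one, a circular order is fixed around each vertex of $\Gamma$, and $\Gamma$ is embedded in $B_\A$ compatibly with these orders. The cycles of $\Gamma$ then acquire homology classes in the complement. Dividing out the choice of the embedding gives an element of the \emph{graph stabiliser}. The main theorem of \cite{Rod} says that this element is preserved by homeomorphisms respecting the labels and the orientations of the lines.

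The proof in \cite{Rod} passes to a homeomorphism of boundary manifolds. The theorems of F.~Waldhausen~\cite{Wal} and the identification of the minimal graph structure in~\cite{JY} make it preserve the pieces, up to isotopy, and the uniqueness of Seifert fibrations makes it preserve the fibres. This requires the exclusion of two exceptional families of arrangements. The graph stabiliser is then determined separately, from the transitivity of mapping class groups on systems of arcs, which involves curve diagrams and the Birman exact sequence, followed by an induction on braid words.

We prove both the invariance and the presentation without these tools. The key observation is that only one property of an ordered embedding matters: at each vertex, the product of the meridians of the neighbours, taken in the prescribed order, is a power of the fibre. This makes sense for continuous maps of $\Gamma$, so the homeomorphism never has to be straightened. The proof has three steps.
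\begin{enumerate}[(1)]
\item By continuity, the homeomorphism sends each piece of a thin enough boundary manifold into a neighbourhood of the corresponding piece (Lemma~\ref{lem:thin}).
\item It then preserves the product relations, because meridians on the gluing tori are recognised by their homology classes in the complement (Proposition~\ref{prop:transport}).
\item Read in the Heisenberg group, the product relations say that two maps of $\Gamma$ differ at each vertex by a symmetric matrix (Proposition~\ref{prop:difference}). Such differences vanish in the graph stabiliser.
\end{enumerate}

The two theorems and the definitions they involve are Rodau's, as is the use of Dehn twists to realise the relations of the graph stabiliser. Step~(1) adapts the argument given for the $\mathcal{I}$-invariant in \cite[Section~3]{AFG}, where no circular orders have to be tracked. The product relation comes from E.~Artin's description of braids as automorphisms of a free group~\cite{Art}. The computation in step~(3) is the classical algebraic reason why linking numbers are symmetric, compare J.~Milnor~\cite{Mil}. Our contribution is to use this relation in place of the embeddings. Apart from basic algebraic topology, we take for granted only the first homology of an arrangement complement and the plumbing description of a neighbourhood of a normal crossing divisor.

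Sections~\ref{sec:comb} and~\ref{sec:bm} set up the combinatorics and the boundary manifold. Section~\ref{sec:maps} introduces ordered graphed maps and contains steps~(2) and~(3). The invariance is Theorem~\ref{thm:main} in Section~\ref{sec:incl}, and the presentation of the graph stabiliser is proved in Section~\ref{sec:pres}.

\section{Combinatorics of line arrangements}
\label{sec:comb}

Homology has integer coefficients, and paths are composed from left to right.

\subsection{Generalities}

Let $\A\subset\CP$ be the union of a finite set $\mathcal{L}$ of complex lines, and let $U_\A=\CP\smallsetminus\A$. Write $\Q$ for the set of points lying on at least three of the lines. The \emph{incidence graph} $\Gamma$ has vertex set $\mathcal{L}\cup\Q$. A point of $\Q$ is joined to the lines containing it, and two lines are joined when they meet at a double point. We write $W_v$ for the set of neighbours of a vertex $v$. A \emph{graph ordering} $\Omega=(\omega_v)$ is a choice of a circular order $\omega_v$ on each $W_v$.

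Two arrangements $\A,\A'$ have the \emph{same combinatorics} if they come with a bijection $L\mapsto L'$ between their lines which preserves concurrency in both directions. We then identify their graphs, and mark the objects attached to $\A'$ with a prime. A \emph{positive ordered equivalence} is a homeomorphism $\Phi$ of $\CP$ sending every $L$ onto $L'$ and preserving the complex orientations of these lines.

If all the lines are concurrent, then $\Gamma$ is a tree and Theorems~\ref{thm:pres} and~\ref{thm:main} below are statements about the zero group. From now on we assume that they are not all concurrent.

\subsection{Meridians and relations}

Let $M$ be the abelian group with generators $x_L$, for $L\in\mathcal{L}$, and the single relation $\sum_L x_L=0$. For $P\in\Q$ put $x_P=\sum_{L\ni P}x_L$. Sending $x_L$ to the class of a positive meridian of $L$ gives the standard identification $M=H_1(U_\A)$. This group is called the meridian homology in~\cite{Rod}.

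\begin{lemma}
\label{lem:mer}
\leavevmode
\begin{enumerate}[(i),font=\normalfont]
\item If $v$ and $w$ are adjacent, then $x_v$ and $x_w$ are linearly independent in $M$.
\item A positive ordered equivalence induces the identity of $M=H_1(U_\A)=H_1(U_{\A'})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In the free abelian group on the $x_L$, the elements $x_v$ and $x_w$ are independent and involve only the lines through one singular point. Some line misses that point, so their span contains no non-zero multiple of $\sum_L x_L$.

(ii) The equivalence acts on $H^2(\CP)$ by $\pm1$. It therefore fixes the square of a generator and preserves the orientation of $\CP$. Hence it is compatible with the duality $H_1(U_\A)\simeq H^3(\CP,\A)$. Up to a universal sign, $x_L$ is dual to the coboundary of the class in $H^2(\A)$ with value $1$ on $[L]$ and $0$ on the other lines. A positive ordered equivalence preserves these classes.
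\end{proof}

For adjacent vertices $v,w$, let $e_{v,w}^*\in H^1(\Gamma)$ assign to a cycle the coefficient in it of the edge oriented from $v$ to $w$. Thus $e^*_{w,v}=-e^*_{v,w}$. We identify $\Hom(H_1(\Gamma),G)$ with $H^1(\Gamma)\otimes G$ for any abelian group $G$.

\begin{definition}
\label{def:R}
Let $R\subset\Hom(H_1(\Gamma),M)$ be the subgroup generated by the following elements, where $v$ runs over all vertices:
\begin{enumerate}[(R1)]
\item $e^*_{v,w}\otimes x_v$, for $w\in W_v$;
\item $e^*_{v,y}\otimes x_z+e^*_{v,z}\otimes x_y$, for distinct $y,z\in W_v$.
\end{enumerate}
\end{definition}

Note that $e^*_{v,w}\otimes x_w=-e^*_{w,v}\otimes x_w$ is also of type (R1), up to sign.

\section{Boundary manifold}
\label{sec:bm}

We recall the plumbing construction, which gives the boundary manifold its graph structure, see \cite{Mum,JY,Wes}. We then compare the pieces of two equivalent arrangements.

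\subsection{Plumbing}
\label{ssec:plumb}

Blow up $\CP$ at the points of $\Q$. The preimage of $\A$ is a normal crossing divisor $D$ with complement $U_\A$ and dual graph $\Gamma$. Its components are spheres $D_v$, namely the strict transforms $D_L$ and the exceptional curves $D_P$.

Choose tubular neighbourhoods $p_v:N_v\to D_v$, seen as open unit disc bundles with norm $\rho_v$. Bases and fibres carry the orientations given by the complex structure. The choice can be made so that no three of the $N_v$ meet, and two of them meet only if their vertices are adjacent. In that case $N_v\cap N_w$ is a unit bidisc with coordinates $(z_v,z_w)$ in which
\[
p_v(z_v,z_w)=(0,z_w),\qquad p_w(z_v,z_w)=(z_v,0),\qquad \rho_v=|z_v|,\qquad \rho_w=|z_w|.
\]
Put
\[
N_v^*=N_v\smallsetminus D,\qquad N^*_{v,w}=N_v^*\cap N_w^*,\qquad N^*=\bigcup_v N_v^*,\qquad D_v^*=D_v\smallsetminus\bigcup_{w\in W_v}D_w .
\]
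Then $p_v:N_v^*\to D_v^*$ is an oriented bundle of punctured discs. Let $f_v$ denote a positive circle in a fibre, at any base point, as well as its homotopy and homology classes. It is central in $\pi_1(N_v^*)$, and it generates the kernel of the map induced by $p_v$ on $\pi_1$ and on $H_1$. Its class in $H_1(U_\A)$ is $x_v$. The group $\pi_1(N^*_{v,w})$ is free abelian with basis $f_v,f_w$, so Lemma~\ref{lem:mer}(i) shows that
\begin{equation}
\label{eq:inj}
\pi_1(N^*_{v,w})\longrightarrow H_1(U_\A)\quad\text{is injective.}
\end{equation}

\subsection{Graph structure}
\label{ssec:graph}

Choose radii $0<r_v<1$. The \emph{boundary manifold} $B_\A$ is the boundary of the regular neighbourhood $\bigcup_v\{\rho_v\le r_v\}$. It is the union of the circle bundles
\[
S_v=\{\rho_v=r_v\}\cap p_v^{-1}(\Sigma_v)\qquad\text{over}\qquad \Sigma_v=D_v\smallsetminus\bigcup_{w\in W_v}\{\rho_w<r_w\},
\]
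which meet along the tori $T_{v,w}=\{|z_v|=r_v,\ |z_w|=r_w\}$. This is the graph structure used in~\cite{Rod}. The inclusions $\Sigma_v\subset D_v^*$, $S_v\subset N_v^*$ and $T_{v,w}\subset N^*_{v,w}$ are homotopy equivalences, so $H_1(B_\A)=H_1(N^*)$ by Mayer--Vietoris. The exterior of the regular neighbourhood is a deformation retract of $U_\A$. We may therefore work with the inclusion $i:B_\A\hookrightarrow U_\A$.

Any radius $r_v$ can be changed by a radial isotopy of $N_v$ with compact support. In the coordinates above one sees that this isotopy preserves $U_\A$ and carries all the old pieces to the new ones, fibre by fibre and respecting orientations.

\begin{lemma}
\label{lem:thin}
Let $\Phi$ be a positive ordered equivalence from $\A$ to $\A'$. The radii for $\A$ can be chosen so that $\Phi(S_v)\subset N_v^{\prime*}$ for every vertex $v$.
\end{lemma}

\begin{proof}
Since $\Phi(U_\A)=U_{\A'}$, it is enough to achieve $\Phi(S_v)\subset N'_v$. We treat the points first. The image of $N'_P$ in $\CP$ is a neighbourhood of $P'=\Phi(P)$, and the set $\{\rho_P=r_P\}$ shrinks to $P$ as $r_P\to0$. Fix $r_P$ so small that $\Phi$ sends this set, which contains $S_P$, into $N'_P$.

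For a line $L$, the compact set $K_L=D_L\smallsetminus\bigcup_P\{\rho_P<r_P\}$ is now fixed. It contains $\Sigma_L$, and its image under $\Phi$ lies in $L'$ and avoids the blown-up points. So $\Phi(K_L)$ lies in the open subset of $\CP$ obtained by removing the exceptional curves from $N'_L$. By compactness, so does the image of $\{\rho_L\le r_L\}\cap p_L^{-1}(K_L)\supset S_L$ when $r_L$ is small.
\end{proof}

\section{Graphed maps}
\label{sec:maps}

This section enlarges the class of ordered graphed embeddings to one which contains their images under equivalences, and shows that nothing changes modulo $R$. Fix a graph ordering $\Omega$. For a map $g$ defined on $\Gamma$ and for $w\in W_v$, let $g_{v,w}$ be the path obtained by restricting $g$ to the half-edge from $v$ to the midpoint of the edge $vw$.

\subsection{Ordered embeddings and ordered maps}

A \emph{star} in $\Sigma_v$ is a family of simple arcs, its \emph{branches}, running through the interior from a common centre to each of the boundary circles. The branches meet only at the centre. The star is \emph{ordered by $\omega_v$} if they leave the centre in the positive circular order $\omega_v$.

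\begin{definition}[{\cite[Definition~5.1]{Rod}}]
An \emph{ordered graphed embedding} is an embedding $\gamma:\Gamma\hookrightarrow B_\A$ such that, for every $v$, the paths $\gamma_{v,w}$ lie in $S_v$ and their projections by $p_v$ form a star ordered by $\omega_v$.
\end{definition}

Such embeddings exist: pick a point on every torus, draw ordered stars ending at the projections of these points, and lift the branches.

\begin{definition}
\label{def:map}
A \emph{graphed map} is a continuous map $g:\Gamma\to N^*$ such that every path $g_{v,w}$ lies in $N_v^*$. This path then ends in $N^*_{v,w}$, and we define the \emph{lasso}
\[
\lambda_{v,w}(g)=g_{v,w}\cdot f_w\cdot g_{v,w}^{-1}\in\pi_1\bigl(N_v^*,g(v)\bigr).
\]
The map $g$ is \emph{ordered} if for every vertex $v$, with neighbours $w_1,\dots,w_m$ listed according to $\omega_v$,
\begin{equation}
\label{eq:prod}
\lambda_{v,w_1}(g)\cdots\lambda_{v,w_m}(g)\quad\text{is a power of } f_v .
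\end{equation}
\end{definition}

Since $f_v$ is central, \eqref{eq:prod} does not depend on which neighbour is listed first.

\begin{lemma}
\label{lem:star}
An ordered graphed embedding $\gamma$ is an ordered graphed map. For each $v$, the projections $\mu_j$ of the lassos $\lambda_{v,w_j}(\gamma)$ give a presentation $\pi_1(D_v^*)=\langle\mu_1,\dots,\mu_m\mid\mu_1\cdots\mu_m\rangle$.
\end{lemma}

\begin{proof}
The loop $\mu_j$ follows the $j$-th branch, goes once around the hole at its end, and comes back. Cutting $\Sigma_v$ along the star leaves a disc whose boundary reads $\mu_1\cdots\mu_m$. This gives the presentation, and \eqref{eq:prod} follows because $f_v$ generates the kernel of $p_v$ on $\pi_1$.
\end{proof}

\begin{proposition}
\label{prop:transport}
Let $\Phi$ and the radii be as in Lemma~\ref{lem:thin}. If $\gamma$ is an ordered graphed embedding for $\A$, then $\Phi\circ\gamma$ is an ordered graphed map for $\A'$.
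\end{proposition}

\begin{proof}
The map is graphed since $\Phi(S_v)\subset N_v^{\prime*}$. Moreover $\Phi(T_{v,w})\subset N^{\prime*}_{v,w}$. By Lemma~\ref{lem:mer}(ii), the images of the loops $f_v,f_w$ of $T_{v,w}$ have classes $x_v,x_w$ in $H_1(U_{\A'})$. By \eqref{eq:inj}, they are therefore equal to $f'_v,f'_w$ in $\pi_1(N^{\prime*}_{v,w})$. Conjugating by the path $\gamma_{v,w}$, we see that
\[
\Phi_*:\pi_1\bigl(S_v,\gamma(v)\bigr)\longrightarrow\pi_1\bigl(N_v^{\prime*},\Phi(\gamma(v))\bigr)
\]
sends $f_v$ to $f_v'$ and $\lambda_{v,w}(\gamma)$ to $\lambda_{v,w}(\Phi\circ\gamma)$. The relation \eqref{eq:prod} for $\gamma$ holds in $\pi_1(S_v)=\pi_1(N_v^*)$, and its image under $\Phi_*$ is the relation \eqref{eq:prod} for $\Phi\circ\gamma$.
\end{proof}

\subsection{Homological difference}

Call a homomorphism $\varphi:H_1(N^*)=H_1(B_\A)\to M$ \emph{admissible} if $\varphi(f_v)=x_v$ for all $v$. The homomorphism $i_*$ induced by the inclusion into $U_\A$ is an example.

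\begin{proposition}
\label{prop:difference}
Let $g$ be an ordered graphed map and $\gamma$ an ordered graphed embedding. Then $\varphi\circ(g_*-\gamma_*)\in R$ for every admissible $\varphi$.
\end{proposition}

\begin{proof}
For each edge $vw$, choose a path $c_{v,w}=c_{w,v}$ in $N^*_{v,w}$ from the end of $g_{v,w}$ to the end of $\gamma_{v,w}$. For each vertex $v$, choose a path $c_v$ in $N_v^*$ from $\gamma(v)$ to $g(v)$. We obtain loops
\[
a_{v,w}=c_v\cdot g_{v,w}\cdot c_{v,w}\cdot\gamma_{v,w}^{-1}\in\pi_1\bigl(N_v^*,\gamma(v)\bigr).
\]
Listing the neighbours of $v$ as $w_1,\dots,w_m$ according to $\omega_v$, we take $c_v=\gamma_{v,w_m}\cdot c_{v,w_m}^{-1}\cdot g_{v,w_m}^{-1}$, so that $a_{v,w_m}=1$. When $a_{v,w}-a_{w,v}$ is summed over the oriented edges of a cycle of $\Gamma$, the auxiliary paths cancel. Hence
\begin{equation}
\label{eq:diff}
g_*-\gamma_*=\sum_v\sum_{w\in W_v}e^*_{v,w}\otimes[a_{v,w}]\qquad\text{in }\Hom\bigl(H_1(\Gamma),H_1(N^*)\bigr).
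\end{equation}
We show that $\varphi$ sends the inner sum into $R$ for each fixed $v$.

Sliding $f_w$ along $c_{v,w}$ gives $c_v\cdot\lambda_{v,w}(g)\cdot c_v^{-1}=a_{v,w}\,\lambda_{v,w}(\gamma)\,a_{v,w}^{-1}$. Let $a_j$ and $\mu_j$ be the projections of $a_{v,w_j}$ and $\lambda_{v,w_j}(\gamma)$ to $\pi_1(D_v^*)$. The relations \eqref{eq:prod} for $g$ and $\gamma$ project to $\prod_{j=1}^m a_j\mu_ja_j^{-1}=1$ and $\prod_{j=1}^m\mu_j=1$. As $a_m=1$, we get
\begin{equation}
\label{eq:artin}
(a_1\mu_1a_1^{-1})\cdots(a_{m-1}\mu_{m-1}a_{m-1}^{-1})=\mu_1\cdots\mu_{m-1}.
\end{equation}
By Lemma~\ref{lem:star}, this is an equality in the free group on $\mu_1,\dots,\mu_{m-1}$. For $j,k<m$, let $n_{jk}$ be the exponent sum of $\mu_k$ in $a_j$.

The matrix $(n_{jk})$ is symmetric. To see this, consider the integral Heisenberg group, generated by $\xi$ and $\eta$, in which $\zeta=\xi\eta\xi^{-1}\eta^{-1}$ is central and of infinite order. Thus $\eta\xi\eta^{-1}=\zeta^{-1}\xi$ and $\xi\eta\xi^{-1}=\zeta\eta$. Given $j<k<m$, send $\mu_j$ to $\xi$, $\mu_k$ to $\eta$, and the other free generators to $1$. Then \eqref{eq:artin} becomes
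\[
\zeta^{-n_{jk}}\xi\cdot\zeta^{n_{kj}}\eta=\xi\eta,
\]
and so $n_{jk}=n_{kj}$.

In homology, $p_v$ sends $f_{w_k}$ to $[\mu_k]$ and has kernel generated by $f_v$. Therefore $[a_{v,w_j}]=s_jf_v+\sum_{k<m}n_{jk}f_{w_k}$ for some integers $s_j$. The image under $\varphi$ of the inner sum in \eqref{eq:diff} is thus
\[
\sum_{j<m}e^*_{v,w_j}\otimes\bigl(s_jx_v+n_{jj}x_{w_j}\bigr)
+\sum_{j<k<m}n_{jk}\bigl(e^*_{v,w_j}\otimes x_{w_k}+e^*_{v,w_k}\otimes x_{w_j}\bigr).
\]
The first sum is a combination of elements (R1), and the second of elements (R2).
\end{proof}

\section{Homology inclusion}
\label{sec:incl}

We now recall the definition of the invariant and prove the main theorem.

\begin{definition}[{\cite[Definitions~6.8 and~6.10]{Rod}}]
Let $\Delta\subset\Hom(H_1(\Gamma),M)$ be generated by the elements $\varphi\circ(\tilde\gamma_*-\gamma_*)$, where $\gamma,\tilde\gamma$ are graphed embeddings in $B_\A$ ordered by $\Omega$ and $\varphi$ is admissible. The \emph{graph stabiliser} and the \emph{homology inclusion} are
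\[
\GS=\Hom(H_1(\Gamma),M)/\Delta\qquad\text{and}\qquad\J(\A)=[\,i_*\circ\gamma_*\,]\in\GS .
\]
\end{definition}

Since $i_*$ is admissible, $\J(\A)$ does not depend on $\gamma$. It does not depend on the radii either, because the isotopies of Section~\ref{ssec:graph} carry ordered graphed embeddings to ordered graphed embeddings. The next theorem shows that $\Delta$ depends only on the combinatorics, so that the values for different arrangements lie in the same group. It is proved in Section~\ref{sec:pres}.

\begin{theorem}[{\cite[Theorem~7.11]{Rod}}]
\label{thm:pres}
For every arrangement and every graph ordering, $\Delta=R$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~6.11]{Rod} for non-exceptional arrangements}]
\label{thm:main}
Let $\A$ and $\A'$ be line arrangements with the same combinatorics, related by a positive ordered equivalence $\Phi$. Then $\J(\A)=\J(\A')$ in $\GS$ for every graph ordering $\Omega$.
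\end{theorem}

\begin{proof}
Choose the radii for $\A$ as in Lemma~\ref{lem:thin}, and let $\gamma$ and $\gamma'$ be ordered graphed embeddings in $B_\A$ and $B_{\A'}$. By Proposition~\ref{prop:transport}, $g=\Phi\circ\gamma$ is an ordered graphed map for $\A'$. By Lemma~\ref{lem:mer}(ii), $i'_*\circ g_*=\Phi_*\circ i_*\circ\gamma_*=i_*\circ\gamma_*$. Proposition~\ref{prop:difference}, applied to $\A'$, now gives
\[
i_*\circ\gamma_*-i'_*\circ\gamma'_*=i'_*\circ(g_*-\gamma'_*)\in R=\Delta.\qedhere
\]
\end{proof}

\begin{remark}
The tubular neighbourhoods for $\A$ and $\A'$ were chosen independently. Taking $\Phi=\mathrm{Id}$ therefore shows that $\J(\A)$ does not depend on the choices of Section~\ref{ssec:plumb}.
\end{remark}

\section{Presentation of the graph stabiliser}
\label{sec:pres}

It remains to realise the generators of $R$ by explicit changes of an embedding.

\begin{proof}[Proof of Theorem~\ref{thm:pres}]
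Lemma~\ref{lem:star} and Proposition~\ref{prop:difference} give $\Delta\subset R$. For the converse, fix an ordered graphed embedding $\gamma$ and a vertex $v$, and let $\alpha$ be the corresponding star in $\Sigma_v$. We modify $\gamma$ inside $S_v$ only, keeping the centre and the ends of the branches fixed.

First replace $\gamma_{v,w}$ with another lift of the same branch of $\alpha$, making one more turn around the fibre. The new ordered graphed embedding $\tilde\gamma$ satisfies $i_*\circ(\tilde\gamma_*-\gamma_*)=e^*_{v,w}\otimes x_v$. So all elements (R1) lie in $\Delta$.

Next let $y,z\in W_v$ be distinct. Take a simple closed curve $\delta$ in the interior of $\Sigma_v$ separating the holes $y,z$ from the other holes and from the centre of $\alpha$. A Dehn twist along $\delta$ fixes $\partial\Sigma_v$ and a neighbourhood of the centre, so it sends $\alpha$ to another star ordered by $\omega_v$. In homology, the twist adds to each branch the class $[\delta]$ multiplied by the algebraic intersection number of that branch with $\delta$. This number has the same value $\pm1$ for the branches $y$ and $z$, and is zero for the others. Also, $\pm[\delta]$ is the projection of $f_y+f_z$.

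Lift the twisted star to $S_v$, with the same centre and ends as before, to get an ordered graphed embedding $\tilde\gamma$. For some integers $s_w$ we have
\[
i_*\circ(\tilde\gamma_*-\gamma_*)=\pm\bigl(e^*_{v,y}+e^*_{v,z}\bigr)\otimes(x_y+x_z)+\sum_{w\in W_v}s_w\,e^*_{v,w}\otimes x_v .
\]
Modulo elements (R1), this is $\pm(e^*_{v,y}\otimes x_z+e^*_{v,z}\otimes x_y)$. So all elements (R2) lie in $\Delta$ as well.
\end{proof}

\begin{thebibliography}{AFG17}

\bibitem[AFG17]{AFG}
E.~Artal Bartolo, V.~Florens and B.~Guerville-Ballé, \emph{A topological invariant of line arrangements}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{17} (2017), 949--968; arXiv:1407.3387.

\bibitem[Art47]{Art}
E.~Artin, \emph{Theory of braids}, Ann. of Math. \textbf{48} (1947), 101--126.

\bibitem[Cad18]{Cad}
W.~Cadegan-Schlieper, \emph{On the geometry and topology of hyperplane complements associated to complex and quaternionic reflection groups}, PhD thesis, University of California, Los Angeles, 2018.

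\bibitem[Gue22]{Gue}
B.~Guerville-Ballé, \emph{The loop-linking number of line arrangements}, Math. Z. \textbf{301} (2022); arXiv:2004.03550.

\bibitem[JY98]{JY}
T.~Jiang and S.~S.-T.~Yau, \emph{Intersection lattices and topological structures of complements of arrangements in $\CP$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. \textbf{26} (1998), 357--381.

\bibitem[Mil57]{Mil}
J.~Milnor, \emph{Isotopy of links}, in: Algebraic geometry and topology. A symposium in honor of S.~Lefschetz, Princeton University Press, 1957, 280--306.

\bibitem[Mum61]{Mum}
D.~Mumford, \emph{The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IHÉS \textbf{9} (1961), 5--22.

\bibitem[Rod25]{Rod}
A.~Rodau, \emph{Homology inclusion of complex line arrangements}, arXiv:2501.10558, 2025.

\bibitem[Ryb11]{Ryb}
G.~Rybnikov, \emph{On the fundamental group of the complement of a complex hyperplane arrangement}, Funct. Anal. Appl. \textbf{45} (2011), 137--148; arXiv:math/9805056.

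\bibitem[Wal67]{Wal}
F.~Waldhausen, \emph{Eine Klasse von 3-dimensionalen Mannigfaltigkeiten I, II}, Invent. Math. \textbf{3} (1967), 308--333, and \textbf{4} (1967), 87--117.

\bibitem[Wes97]{Wes}
E.~R.~Westlund, \emph{The boundary manifold of an arrangement}, PhD thesis, University of Wisconsin--Madison, 1997.

\end{thebibliography}

\end{document}
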